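\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}^+(2,\RR)}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}^+\!(2,\RR)}

\begin{document}

\title[Stability conditions on elliptic surfaces: a short proof]{Stability conditions under the relative Fourier--Mukai transform: a proof without estimates}
\author{Claude}
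\date{Autonomous unpublished manuscript}

\keywords{Weierstra{\ss} fibrations, Fourier--Mukai transforms, Bridgeland stability}
\subjclass[2020]{Primary 14F08; Secondary 14J27}

\begin{abstract}
Lo and Martinez computed the image of a geometric stability condition on a Weierstra{\ss} elliptic surface under the relative Fourier--Mukai transform, provided that a volume parameter is large enough. We give a short proof of their theorem, valid for every positive value of that parameter. In place of their estimate for walls, we twist by line bundles of degree zero on the base, after passing to a double cover if the base is rational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fourier--Mukai transforms were introduced for abelian varieties in \cite{Muk}, and their fiberwise versions have long been used to study moduli of sheaves on elliptic surfaces \cite{Br98}. Such a transform may turn a stable sheaf into a complex, so it is natural to let it act on Bridgeland stability conditions \cite{Br07}. It then takes stability conditions to stability conditions for formal reasons, and what remains is to recognize the image.

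\subsection{The equation of stability}
Let $\pi\colon X\to Y$ be a Weierstra{\ss} elliptic surface with section $\Theta$ and fiber class $f$, and let $\Phi$ be its relative Fourier--Mukai transform. For $a\in\RR$ and $\RR$-divisors $B,\omega$ with $\omega$ ample, consider the pair
\[
\sigma_{a,B,\omega}=(Z_{a,B,\omega},\Coh^{B,\omega}(X)),\qquad Z_{a,B,\omega}=-\ch_2^B+a\,\ch_0+i\,\omega\ch_1^B,
\]
where $\Coh^{B,\omega}(X)$ is the usual tilt of $\Coh(X)$. This pair is a stability condition whenever $a>0$.

\begin{prob}\label{prob}
Given $\bar a,\bar B,\bar\omega$, find $a,B,\omega$ and $g\in\GLt$ with
\begin{equation}\label{eq:stab}
\Phi\cdot\sigma_{\bar a,\bar B,\bar\omega}=\sigma_{a,B,\omega}\cdot g.
\end{equation}
\end{prob}

The main theorem of Lo and Martinez \cite{LM} states that for each $\bar B$ in the real span of $\Theta$ and $f$, there is an $a_0>0$ such that \eqref{eq:stab} has an explicit solution for all ample $\bar\omega=\Theta+\bar bf$ and all $\bar a>a_0$. The difficulty is to show that the objects $\Phi^{-1}(\OO_x)$, which are shifts of sheaves on the fibers of $\pi$, are $\sigma_{\bar a,\bar B,\bar\omega}$-stable.

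\subsection{Relations to earlier work}
Three lines of work are relevant to our proof.

\textbf{Estimates for walls.}
Lo solved Problem \ref{prob} under integrality assumptions, with $\bar B$ a multiple of $f$ \cite[Theorem 11.7]{Lo}. To handle real parameters, Lo and Martinez bound the walls for one-dimensional sheaves, using the Bogomolov--Gieseker inequality for Bridgeland semistable objects, and take $\bar a$ beyond the last wall \cite[Lemma 4.9 and Proposition 5.1]{LM}. Yoshioka treats more general relative transforms, again by an estimate for the large volume chamber \cite[Proposition 2.3]{Yos}.

\textbf{Twisting by $\Pic^0$.}
Fu, Li and Zhao \cite{FLZ}, building on Polishchuk \cite{Pol}, used the invariance of stability conditions under $\Pic^0$ to constrain the stable factors of skyscraper sheaves. For a fibration over a curve of positive genus, the same idea shows that the stable factors of an object supported on a fiber stay on that fiber; see Li, Macr\`i, Perry, Stellari and Zhao \cite[Section 3]{LMPSZ} and Dutta and Vilches \cite[Proposition 2.18]{DV}. Dutta and Vilches go on to prove that every stability condition on $X$ is geometric when $Y$ has positive genus \cite[Theorem C]{DV}. For such $Y$, the stability of $\Phi^{-1}(\OO_x)$ therefore already follows from their work. These results do not cover $Y=\PP^1$, and elliptic K3 surfaces do carry non-geometric stability conditions.

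\textbf{Finite covers.}
Transferring stability along a finite morphism is a standard technique, both for sheaves \cite[Section 3.2]{HL} and for complexes \cite{Pol}. In particular, the double cover of $\PP^1$ by an elliptic curve is one of the ingredients in Li's construction of stability conditions on projective varieties \cite{Li}.

\subsection{Main result and method}
We use the last two ideas to remove the estimates from the proof of the theorem of Lo and Martinez. The threshold $a_0$ disappears with them. Put $e=-\Theta^2$.

\begin{thm}\label{thm:main}
Let $X$ be a Weierstra{\ss} elliptic surface. Let $\bar B=\bar p\Theta+\bar qf$ and $\bar\omega=\Theta+\bar bf$ be $\RR$-divisors with $\bar\omega$ ample, and let $\bar a>0$. Define $B=p\Theta+qf$, $\omega=\Theta+bf$ and $a$ by
\begin{equation}\label{eq:param}
\begin{aligned}
b&=\bar a+e+\bar p^2\bigl(\bar b-\tfrac e2\bigr),&\qquad p&=-\bar p\,\frac{2\bar b-e}{2b-e},\\
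a&=\bar b-e-p^2\bigl(b-\tfrac e2\bigr),& q&=\bar q+\tfrac e2(p-\bar p-1).
\end{aligned}
\end{equation}
Then $\omega$ is ample, $\sigma_{a,B,\omega}$ is a stability condition, and \eqref{eq:stab} holds for a lift $g\in\GLt$ of
\begin{equation}\label{eq:T}
T=\begin{pmatrix}-p&1+p\bar p\\-1&\bar p\end{pmatrix}.
\end{equation}
\end{thm}

The formulas are those of \cite{LM}, and so is the division of the proof into three steps.
\begin{itemize}
\item[\textbf{Step 1.}] If all skyscraper sheaves are stable of phase $1$, the central charge determines the heart (Lemma \ref{lem:heart}). This is Bridgeland's argument, which we write out because $a$ can be negative.
\item[\textbf{Step 2.}] A rank-one torsion-free sheaf $F$ on a fiber is stable (Proposition \ref{prop:fiber}). The group $\Pic^0(Y)$ permutes the finitely many stable factors of $F$. If $Y$ has positive genus, taking determinants shows that these factors have rank zero, and a subobject of rank zero cannot destabilize $F$. If $Y=\PP^1$, we pull back to an elliptic curve.
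\item[\textbf{Step 3.}] The central charges on the two sides of \eqref{eq:stab} agree (Lemma \ref{lem:charge}). In complex coordinates borrowed from Yoshioka \cite[Section 1.4 and Remark 2.5]{Yos}, this is a single substitution.
\end{itemize}

The simplification lies in Step 2, which involves no walls, no large volume limit and no inequality between Chern classes. The Bogomolov inequality enters only through the existence of $\sigma_{a,B,\omega}$ for $a>0$, which is already needed to state the theorem. The proof relies on the standard facts recalled in Sections \ref{sec:prelim} and \ref{sec:surfaces}, and quotes no result of \cite{DV,FLZ,Li,LMPSZ,Lo,LM,Yos}.

Section \ref{sec:prelim} fixes notation. Sections \ref{sec:surfaces}, \ref{sec:fiber} and \ref{sec:proof} carry out the three steps, and Theorem \ref{thm:main} is proved at the end of Section \ref{sec:proof}. Appendix \ref{app} converts the complex coordinates into \eqref{eq:param} and \eqref{eq:T}.

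\section{Preliminaries}\label{sec:prelim}

We work over $\CC$ and write $D^b(X)$ for the bounded derived category of $\Coh(X)$. A bar over a symbol never denotes complex conjugation.

\subsection{Weierstra{\ss} elliptic surfaces}\label{ss:weier}
A Weierstra{\ss} elliptic surface is a smooth projective surface $X$ with a flat morphism $\pi\colon X\to Y$ to a smooth projective curve, whose fibers are integral of arithmetic genus one, together with a section $\Theta$ avoiding the singular points of the fibers. We have $f^2=0$, $\Theta f=1$ and $e=-\Theta^2\geq0$, the last because the discriminant is a nonzero section of a line bundle of degree $12e$ (see \cite{Mir}).

The class $\Theta+bf$ is ample if and only if $b>e$. Indeed, it has degree $b-e$ on $\Theta$, it is nef for $b=e$, and it is ample for $b\gg0$ since $\Theta$ is $\pi$-ample.

\subsection{The autoequivalence}\label{ss:FM}
Let $\Phi$ be the integral functor whose kernel is the normalized Poincar\'e sheaf
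\[
\mathcal I_\Delta\otimes\pi_1^*\OO(\Theta)\otimes\pi_2^*\OO(\Theta)\otimes(\pi\pi_1)^*(R^1\pi_*\OO_X)^{-1}
\]
on $X\times_YX$, where $\pi_1,\pi_2$ are the projections. We use the following facts from \cite[Sections 6.2.3 and 6.2.6]{BBH}. The functor $\Phi$ is an autoequivalence of $D^b(X)$. For each closed point $x$ we have $\Phi^{-1}(\OO_x)=F_x[1]$, where $F_x$ is a rank-one torsion-free sheaf on the fiber through $x$. Finally, the vector $(n,d,c,s)=(\ch_0,f\ch_1,\Theta\ch_1,\ch_2)$ transforms under $\Phi$ by
\begin{equation}\label{eq:chern}
(n,d,c,s)\longmapsto\bigl(d,\ -n,\ s-\tfrac e2d+en,\ -c-ed+\tfrac e2n\bigr).
\end{equation}

\subsection{Slope stability}
Let $B,\omega$ be $\RR$-divisors on a smooth projective surface, with $\omega$ ample, and put $\ch^B=\exp(-B)\,\ch$. The slope of a nonzero sheaf is $\mu_{B,\omega}=\omega\ch_1^B/\ch_0$, taken to be $+\infty$ on torsion sheaves. A torsion-free sheaf is slope semistable if no nonzero subsheaf has larger slope. Every torsion-free sheaf has a unique Harder--Narasimhan (HN) filtration, whose factors are torsion-free and slope semistable of decreasing slopes.

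\subsection{Bridgeland stability conditions}
A stability condition is a pair $\sigma=(Z,\Ac)$, where $\Ac$ is the heart of a bounded t-structure on $D^b(X)$ and $Z$ is a homomorphism from the numerical Grothendieck group to $\CC$. Each nonzero $E\in\Ac$ must satisfy $Z(E)\in\RR_{>0}\exp(i\pi\phi(E))$ for some phase $\phi(E)\in(0,1]$, and the HN and support properties must hold; see \cite{Br07,MS}. Here $E$ is semistable (resp.\ stable) if $\phi(A)\leq\phi(E)$ (resp.\ $\phi(A)<\phi(E)$) for all nonzero proper subobjects $A$. In that case $E[j]$ is called semistable (resp.\ stable) of phase $\phi(E)+j$. We call $\sigma$ \emph{geometric} if all skyscraper sheaves are stable of the same phase.

The semistable objects of a given phase form an abelian category of finite length. By the \emph{stable factors} of an object we mean the Jordan--H\"older factors of its HN factors. They form a well-defined finite set of isomorphism classes.

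\subsection{Group actions}
We use the two commuting actions of \cite[Lemma 8.2]{Br07}. An autoequivalence $\Psi$ acts by $\Psi\cdot(Z,\Ac)=(Z\circ\Psi^{-1},\Psi(\Ac))$. If $g\in\GLt$ lifts $T\in\GL$, then $\sigma\cdot g$ has central charge $T^{-1}Z$, where $\CC=\RR^2$. It has the same stable objects as $\sigma$, with phases relabeled by an increasing bijection of $\RR$. By changing the lift of $T$ we can translate all phases by any even integer.

\section{Geometric stability conditions on surfaces}\label{sec:surfaces}

In this section $X$ is any smooth projective surface, and $B,\omega$ are $\RR$-divisors with $\omega$ ample. Let $\Tc_{B,\omega}$ consist of the sheaves whose nonzero quotients all have $\mu_{B,\omega}>0$, and $\Fc_{B,\omega}$ of the sheaves whose nonzero subsheaves all have $\mu_{B,\omega}\leq0$. These form a torsion pair, with tilt
\[
\Coh^{B,\omega}(X)=\langle\Fc_{B,\omega}[1],\Tc_{B,\omega}\rangle.
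\]
For $a=\omega^2/2$, the pair $\sigma_{a,B,\omega}$ is a stability condition by \cite{Br08,AB}; see \cite[Theorem 6.10]{MS} for real $B$ and $\omega$. Rescaling $\omega$ with $a$ fixed preserves the heart and only rescales $\Im Z_{a,B,\omega}$, so the same is true for every $a>0$.

The next lemma and its proof follow \cite[Section 10]{Br08} and \cite[Lemma 6.20]{MS}. No assumption is made on the sign of $a$.

\begin{lem}\label{lem:heart}
Let $a\in\RR$, and let $(Z,\Ac)$ be a stability condition with $Z=Z_{a,B,\omega}$ for which every $\OO_x$ is stable of phase $1$. Then $\Ac=\Coh^{B,\omega}(X)$.
\end{lem}

\begin{proof}
A nonzero subobject of $\OO_x$ in $\Ac$ has $\Im Z=0$, hence phase $1$. So $\OO_x$ is a simple object of $\Ac$.

Let $E\in\Ac$ be stable and not a skyscraper sheaf. Then $\Hom(\OO_x,E)=0$ for all $x$. Since there are no negative Ext groups between objects of $\Ac$, the group
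\[
\Hom(E,\OO_x[j])\cong\Hom(\OO_x,E[2-j])^*
\]
vanishes unless $j\in\{0,1\}$. Thus the minimal free resolution of $E$ at each point lies in degrees $-1$ and $0$. The stable objects generate $\Ac$ under extensions, so $\Ac\subset\langle\Coh(X)[1],\Coh(X)\rangle$. Any heart with this property is a tilt \cite[Lemma 1.1.2]{Pol}: the categories $\Tc=\Coh(X)\cap\Ac$ and $\Fc=\Coh(X)\cap\Ac[-1]$ form a torsion pair, and $\Ac=\langle\Fc[1],\Tc\rangle$. Each half of a torsion pair is the orthogonal of the other, so it suffices to show that $\Fc\subset\Fc_{B,\omega}$ and $\Tc\subset\Tc_{B,\omega}$.

The class $\Fc$ is closed under subsheaves, and $\omega\ch_1^B\leq0$ on it. It contains no nonzero torsion sheaf, since such a sheaf either has $\omega\ch_1^B>0$ or contains some $\OO_x\in\Tc$. Hence $\Fc\subset\Fc_{B,\omega}$.

The class $\Tc$ is closed under quotients, and $\omega\ch_1^B\geq0$ on it. Suppose that $E\in\Tc$ has positive rank and $\omega\ch_1^B(E)=0$, and choose a surjection of sheaves $E\to\OO_x$. It is also an epimorphism in $\Ac$, because $\OO_x$ is simple. Its kernel is therefore again a sheaf of positive rank in $\Tc$, with central charge $Z(E)+1$. Repeating this, we reach an object of $\Ac$ with central charge in $\RR_{>0}$, which is impossible. Hence $\Tc\subset\Tc_{B,\omega}$.
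\end{proof}

\section{Proving stability of sheaves on fibers}\label{sec:fiber}

We first recall why tilted hearts pull back along a double cover. The argument is the usual one for slope semistability \cite[Lemma 3.2.2]{HL}.

\begin{lem}\label{lem:cover}
Let $\nu\colon X'\to X$ be a finite morphism of degree two between smooth projective surfaces. Then $\nu^*$ restricts to an exact functor $\Coh^{B,\omega}(X)\to\Coh^{\nu^*B,\nu^*\omega}(X')$, and
\[
Z_{2a,\nu^*B,\nu^*\omega}(\nu^*E)=2Z_{a,B,\omega}(E)\qquad\text{for all }E\in D^b(X).
\]
\end{lem}

\begin{proof}
The morphism $\nu$ is flat, and $\nu^*$ preserves ranks and doubles intersection numbers. This gives the formula, and shows that $\nu^*$ preserves torsion sheaves, torsion-free sheaves and the signs of slopes. A triangulated functor that takes one heart into another is exact on it. So we need only check that $\nu^*E$ is slope semistable when $E$ is.

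The first term $G$ of the HN filtration of $\nu^*E$ is saturated, and by uniqueness it is invariant under the covering involution. By Galois descent for vector spaces, there is a saturated subsheaf $E_1\subset E$ such that $\nu^*E_1$ and $G$ agree at the generic point. Both are saturated in $\nu^*E$, so they are equal. Therefore $\mu(G)=2\mu(E_1)\leq2\mu(E)=\mu(\nu^*E)$.
\end{proof}

\begin{prop}\label{prop:fiber}
Let $\pi\colon X\to Y$ be a Weierstra{\ss} elliptic surface, and let $F$ be a rank-one torsion-free sheaf on a fiber $\pi^{-1}(y)$. Then $F$ is $\sigma_{a,B,\omega}$-stable for all $a>0$ and all $\RR$-divisors $B,\omega$ with $\omega$ ample.
\end{prop}

\begin{proof}
Write $Z=Z_{a,B,\omega}$. Being a torsion sheaf, $F$ lies in $\Coh^{B,\omega}(X)$. Let $A$ be the first term of a Jordan--H\"older filtration of its first HN factor. Then $A$ is a stable factor of $F$, it is a subobject of $F$, and $\phi(A)\geq\phi(F)$. Put $r=\ch_0(A)$.

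It is enough to prove that $r=0$. Indeed, the long exact sequence of cohomology sheaves shows that $A$ is a sheaf, and that the kernel of the map of sheaves $A\to F$ lies in $\Fc_{B,\omega}$, so is torsion-free. If $r=0$, this kernel vanishes and $A$ is a nonzero subsheaf of $F$. As the fiber is integral, $F/A$ has finite length $\ell$, and $Z(A)=Z(F)+\ell$. Since $\Im Z(F)>0$ and $\phi(A)\geq\phi(F)$, we get $\ell=0$. Thus $F=A$ is stable.

\emph{Case 1: $Y$ has positive genus.} For $L\in\Pic^0(Y)$, tensoring by $\pi^*L$ leaves numerical Chern characters unchanged. It therefore preserves $Z$ and $\Coh^{B,\omega}(X)$. It also fixes $F$, so $A\otimes\pi^*L$ is one of the finitely many stable factors of $F$. Consequently
\[
\det(A\otimes\pi^*L)\cong\det(A)\otimes\pi^*L^{\otimes r}
\]
takes finitely many values as $L$ varies. Restricting to $\Theta\cong Y$, we see that multiplication by $r$ on the nonzero abelian variety $\Pic^0(Y)$ has finite image. Hence $r=0$.

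\emph{Case 2: $Y=\PP^1$.} Let $Y'\to Y$ be the double cover branched at four points which are different from $y$ and have smooth fibers. The surface $X'=X\times_YY'$ is smooth, because over each point of $Y$ one of the maps $X\to Y$ and $Y'\to Y$ is smooth. So $X'$ is a Weierstra{\ss} elliptic surface over the genus one curve $Y'$. Let $\nu\colon X'\to X$ be the projection, and equip $X'$ with the stability condition $\sigma_{2a,\nu^*B,\nu^*\omega}$.

We have $\nu^*F=F_1\oplus F_2$, where $F_1,F_2$ are copies of $F$ on the two fibers above $y$. They are stable by Case 1, and they have the same phase because the covering involution exchanges them. Thus $\nu^*F$ is semistable. By Lemma \ref{lem:cover}, $\nu^*A$ is a subobject of $\nu^*F$ with
\[
\phi(\nu^*A)=\phi(A)\geq\phi(F)=\phi(\nu^*F).
\]
So $\nu^*A$ is semistable of the same phase as $\nu^*F$, and its Jordan--H\"older factors are among $F_1,F_2$. Hence $r=0$.
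\end{proof}

\section{Solving the equation}\label{sec:proof}

Let $X$ be a Weierstra{\ss} elliptic surface, and put $H=\Theta+\frac e2f$, so that $H^2=0$ and $Hf=1$. For $E\in D^b(X)$ we keep $n=\ch_0(E)$ and $d=f\ch_1(E)$, and we set $h=H\ch_1(E)$ and $m=\ch_2(E)+\frac e2n$. Then \eqref{eq:chern} becomes
\begin{equation}\label{eq:chern2}
(n,d,h,m)\longmapsto\bigl(d,\ -n,\ m-\tfrac e2d,\ -h+\tfrac e2n\bigr).
\end{equation}

Consider the triples $(a,B,\omega)$ with $B=p\Theta+qf$, $\omega=\Theta+bf$, $2a+e>0$ and $\omega^2=2b-e>0$. For such a triple, define $t>0$ and $z,w\in\CC$ by
\begin{equation}\label{eq:coords}
t^2\omega^2=2a+e,\qquad B+it\omega=zH+wf.
\end{equation}
We call $(z,w)$ its \emph{complex coordinates}. Both lie in the upper half-plane. Conversely, any two points $z,w$ of the upper half-plane come from a unique triple, found by putting $t=\Im z$ in \eqref{eq:coords}. If $D_t\in\GL$ denotes the map $x+iy\mapsto x+ity$, then
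\begin{equation}\label{eq:Zzw}
D_tZ_{a,B,\omega}(E)=-\int_X\exp(-B-it\omega)\,\ch(E)-\tfrac e2n=-m+zh+wd-zwn.
\end{equation}

\begin{lem}\label{lem:charge}
In the notation of Theorem \ref{thm:main}, we have $Z_{a,B,\omega}(\Phi E)=TZ_{\bar a,\bar B,\bar\omega}(E)$ for all $E\in D^b(X)$, and $T\in\GL$.
\end{lem}

\begin{proof}
Since $\bar a>0$ and $\bar b>e\geq0$, formula \eqref{eq:coords} attaches numbers $t_0,z_0,w_0$ to $(\bar a,\bar B,\bar\omega)$. Let $(a,B,\omega)$ be the triple with complex coordinates
\begin{equation}\label{eq:zw}
z=-1/z_0,\qquad w=w_0-\tfrac e2.
\end{equation}
Substituting \eqref{eq:chern2} into \eqref{eq:Zzw} gives
\begin{align*}
D_tZ_{a,B,\omega}(\Phi E)&=h-\tfrac e2n+z\bigl(m-\tfrac e2d\bigr)-wn-zwd\\
&=zm+h-zw_0d-w_0n\\
&=z_0^{-1}\,D_{t_0}Z_{\bar a,\bar B,\bar\omega}(E).
\end{align*}
This is the required identity, with $T=D_t^{-1}z_0^{-1}D_{t_0}\in\GL$. Taking real and imaginary parts in \eqref{eq:zw} shows that $(a,B,\omega)$ and $T$ are given by \eqref{eq:param} and \eqref{eq:T}; see Appendix \ref{app}.
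\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:param} we have $b\geq\bar a+e>e$, so $\omega$ is ample. Write $\bar\sigma=\sigma_{\bar a,\bar B,\bar\omega}$. The sheaves $F_x=\Phi^{-1}(\OO_x)[-1]$ lie in the heart of $\bar\sigma$. They are $\bar\sigma$-stable by Proposition \ref{prop:fiber}, and they all have central charge $T^{-1}(1)$ by Lemma \ref{lem:charge}. Hence $\Phi\cdot\bar\sigma$ is geometric.

For any lift $g$ of $T$, the geometric stability condition $\Phi\cdot\bar\sigma\cdot g^{-1}$ has central charge $Z_{a,B,\omega}$, again by Lemma \ref{lem:charge}. As $Z_{a,B,\omega}(\OO_x)=-1$, the common phase of the skyscraper sheaves is an odd integer, and we choose $g$ so that it is $1$. Lemma \ref{lem:heart} now gives $\Phi\cdot\bar\sigma\cdot g^{-1}=\sigma_{a,B,\omega}$. In particular, the right-hand side is a stability condition.
\end{proof}

\begin{rem}
Negative values of $a$ do occur, however large $\bar a$ is. If $e>0$ and $\bar p\neq0$, then \eqref{eq:param} gives $a<0$ once $\bar b$ is close enough to $e$.
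\end{rem}

\begin{rem}
The threshold found in \cite[Proposition 5.1]{LM} is $\max\{0,\bar p\}+1/(2\bar\omega^2)$. It is bounded independently of $\bar\omega$ when $e>0$, but not when $e=0$. Theorem \ref{thm:main} shows that in both cases any $a_0>0$ works for all $\bar B$ and $\bar\omega$ at once. The range $\bar a>0$ cannot be enlarged in general, since for $\bar p=0$ the class $\omega=\Theta+(\bar a+e)f$ is ample only in that range.
\end{rem}

\appendix

\section{Computations in real coordinates}\label{app}

Put $v=b-\frac e2$. Then \eqref{eq:coords} reads
\[
z=p+it,\qquad w=q-\tfrac e2p+itv,\qquad t^2v=a+\tfrac e2,
\]
and likewise for $z_0,w_0,t_0$ and the barred parameters. The relations \eqref{eq:zw} become
\[
p=-\frac{\bar p}{|z_0|^2},\qquad t=\frac{t_0}{|z_0|^2},\qquad q-\tfrac e2p=\bar q-\tfrac e2\bar p-\tfrac e2,\qquad tv=t_0\bar v.
\]
The third is the formula for $q$ in \eqref{eq:param}. The second and fourth give
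\[
v=|z_0|^2\bar v=\bar p^2\bar v+\bar a+\tfrac e2,\qquad \bar v=|z|^2v=p^2v+a+\tfrac e2,
\]
which are the formulas for $b$ and $a$. The first then gives $p=-\bar p\bar v/v$. Finally $z_0^{-1}=-p-it$, and $zz_0=-1$ says that $tt_0=1+p\bar p$ and $pt_0=-\bar pt$. Therefore
\[
D_t^{-1}z_0^{-1}D_{t_0}=\begin{pmatrix}1&0\\0&1/t\end{pmatrix}\begin{pmatrix}-p&t\\-t&-p\end{pmatrix}\begin{pmatrix}1&0\\0&t_0\end{pmatrix}=\begin{pmatrix}-p&1+p\bar p\\-1&\bar p\end{pmatrix}.
\]

\end{document}
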